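\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\bd}{\mathbf d}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bF}{\mathbf F}
\newcommand{\mt}{\tilde m}
\begin{document}

\title{Lepton-flavor violation linear in the neutrino Dirac mass in the left-right supersymmetric standard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged lepton-flavor violation (LFV) is unobservably small in the Standard Model with massive neutrinos. In the usual supersymmetric seesaw its amplitude is quadratic in the neutrino Dirac mass matrix $m_D$. We show that in the left-right supersymmetric standard model (LRSSM) the amplitudes of $l_j^-\to l_i^-\gamma$ and $l_j^-\to l_i^-l_i^-l_i^+$ contain a one-loop term that is linear in $m_D$ and does not decouple with the $W_R$ mass. It requires no flavor violation in the soft terms or triplet couplings. We obtain it in closed form and determine exactly when it is absent. An exact seesaw sum rule then gives lower bounds on $\Br(\mu\to e\gamma)$ and $\Br(\mu\to3e)$ that grow linearly with the lightest right-handed neutrino mass $M_{\min}$. As an example we take a common superpartner mass $\mt$, a normal light spectrum with $m_1=0$, and diagonal right-handed masses, the third being at least $10^3$ times the others. The MEG II limit then requires $M_{\min}\sin^2\theta<5\times10^5\,(\mt/\mathrm{TeV})^4$ GeV for all neutrino CP phases, where $\theta$ measures the misalignment between the higgsino mass matrix and the vacuum.
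\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations show that lepton flavor is not conserved, but no lepton-flavor violation (LFV) has been seen among charged leptons. Present limits and expected sensitivities are collected in TABLE~\ref{limits}. For a model of neutrino mass, it is therefore important to know how much charged LFV the oscillation data force it to have.

The left-right supersymmetric standard model (LRSSM) contains the seesaw mechanism and several sources of LFV. Huang, Yang, Cui and Feng \cite{Huang} calculated $l_j^-\to l_i^-\gamma$ and $l_j^-\to l_i^-l_i^-l_i^+$ in this model and found that the rates can be observable. Their rates are driven by free off-diagonal entries of a trilinear matrix $T_{L1}$ and a triplet coupling $Y_{L3}$, so they are not tied to neutrino masses and have no lower bound. Loops of doubly charged higgsinos were computed in Ref.~\cite{CFK}.

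The supersymmetric effects of the neutrino Dirac mass matrix $m_D$ studied so far begin at second order. This is true of the slepton mixing induced by running in the seesaw extension of the Minimal Supersymmetric Standard Model (MSSM) \cite{BM,Hisano} and in left-right models \cite{BDM,Esteves}. It is also true of the closest earlier work, by Couture, Frank, K\"onig and Pospelov \cite{CFKP}. They pointed out that a higgsino of the second bidoublet couples to charged leptons through the neutrino Yukawa matrix, and computed the loop with two such vertices. Effects linear in $m_D$ are known from $W_L$--$W_R$ mixing \cite{NST} and from the exchange of flavor-changing Higgs bosons \cite{Iguro}. Both decouple as the corresponding bosons become heavy.

In this work we show that the LRSSM has a dipole amplitude linear in $m_D$ that is suppressed by neither of these masses. One ingredient is visible in the slepton mass matrix of Ref.~\cite{Huang}, but to our knowledge the amplitude has not been studied. For MeV Dirac masses it can exceed the amplitude of Ref.~\cite{CFKP} by six orders of magnitude. We then use left-right symmetry to bound $|(m_D)_{e\mu}|$ from below, following the idea of Ref.~\cite{NST} that this symmetry ties $m_D$ to the Majorana masses. Under the conditions stated in Part III, the two muon decay rates have lower bounds, and the experimental limits become upper limits on the seesaw scale.

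Part II describes the model. Part III derives the amplitudes and the lower bounds, Part IV evaluates them, and Part V is a summary. The loop calculation and one estimate needed for the bounds are given in the Appendix.

\begin{table}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lll@{}}
\hline
LFV process & Present limit & Future sensitivity\\
\hline
$\mu\to e\gamma$ & $1.5\times10^{-13}$ \cite{MEG} & $6\times10^{-14}$\\
$\mu\to3e$ & $1.0\times10^{-12}$ & $10^{-16}$\\
$\tau\to e\gamma$ & $3.3\times10^{-8}$ & $\sim10^{-9}$\\
$\tau\to3e$ & $2.7\times10^{-8}$ & $\sim10^{-10}$\\
$\tau\to\mu\gamma$ & $4.2\times10^{-8}$ & $\sim10^{-9}$\\
$\tau\to3\mu$ & $2.1\times10^{-8}$ & $\sim10^{-10}$\\
\hline
\end{tabular*}
\caption{Limits on LFV branching ratios, as compiled in Ref.~\cite{Dev}.}
\label{limits}
\end{table}

\section{The LRSSM}

We use the model and couplings of Ref.~\cite{Huang}, with gauge group $SU(3)_C\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$. The Higgs sector consists of four triplets, a singlet $S$ and two bidoublets,
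\begin{align}
\Phi_1=\begin{pmatrix}H_1^+&H_1^{\prime0}\\H_1^0&H_1^-\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}H_2^+&H_2^0\\H_2^{\prime0}&H_2^-\end{pmatrix}.
\end{align}
The upper row of $\Phi_a$ is an up-type doublet $H_u^a$, and the lower row is a down-type doublet $H_d^a$. Write $Y^a=Y_{La}$ for the lepton Yukawa matrices and $T^a=T_{La}$ for their soft trilinear partners, with $a=1,2$. The terms of the superpotential that we need are
\begin{align}
W\supset{}&Y^a_{ij}\left[e_i^c(H_d^{a0}e_j-H_d^{a-}\nu_j)+\nu_i^c(H_u^{a0}\nu_j-H_u^{a+}e_j)\right]\nonumber\\
&+\cM_{ab}(H_d^{a-}H_u^{b+}-H_d^{a0}H_u^{b0})
+(Y_{L4})_{ij}(\delta_{1R}^0\nu_i^c\nu_j^c-\delta_{1R}^{--}e_i^ce_j^c).
\label{W}
\end{align}
Here $\delta_{1R}$ is a right-handed triplet. The corresponding left-handed coupling is $Y_{L3}$. The higgsino mass matrix is symmetric because of $SU(2)_R$:
\begin{align}
\cM=\begin{pmatrix}2\mu_4&\mu\\ \mu&2\mu_5\end{pmatrix},\qquad
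\mu=\frac{\lambda_3v_S}{\sqrt2},\qquad \cH\equiv\cM^\dagger\cM .
\end{align}
We take it to be invertible, so that all higgsinos are massive.

We assume a vacuum that conserves charge and $R$-parity, with no vacuum expectation value (VEV) for the left-handed triplets. The bidoublet VEVs define the vectors
\begin{align}
\bd=\frac{1}{\sqrt2}\begin{pmatrix}v_1\\v_2'\end{pmatrix},\qquad
\bu=\frac{1}{\sqrt2}\begin{pmatrix}v_1'\\v_2\end{pmatrix},\qquad
\bF=\cM^*\bu^*.
\end{align}
Define $\bd\wedge\bu=d_1u_2-d_2u_1$. This is nonzero, since otherwise the tree-level up and down quark mass matrices would be proportional. The lepton mass matrices are
\begin{align}
m_l=Y^ad_a,\qquad m_D=Y^au_a,\qquad M_N=\sqrt2\,v_{1R}Y_{L4},\qquad
m_\nu=-m_D^TM_N^{-1}m_D .
\label{masses}
\end{align}
We work in the basis where $m_l$ is diagonal. Left-right symmetry makes the $Y^a$ symmetric, as in Ref.~\cite{Huang}, or hermitian. In the hermitian case we take the VEVs real. In both cases
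\begin{align}
|(m_D)_{ij}|=|(m_D)_{ji}|.
\label{LR}
\end{align}

The $F$-terms and soft terms give the slepton mixing $V\supset(m_{RL}^2)_{ij}\tilde e_i^c\tilde e_j+\text{h.c.}$, with
\begin{align}
m_{RL}^2=T^ad_a-Y^aF_a .
\label{mRL}
\end{align}
Reference~\cite{Huang} takes $v_1'=v_2'=0$ and $\tan\beta=v_2/v_1$. In that vacuum Eq.~(\ref{mRL}) agrees with the matrix given there, and it contains the term $-2\mu_5^*m_D$. This vacuum does not require $\mu_4=\mu_5=0$. For real parameters, stationarity in the primed directions only fixes the two soft bilinears:
\begin{align}
2B_{\mu_4}v_1=(m_{\Phi_1\Phi_2}^2+\cH_{12})v_2,\qquad
2B_{\mu_5}v_2=(m_{\Phi_1\Phi_2}^2+\cH_{12})v_1 .
\end{align}

We consider the regime in which the $SU(2)_R$ breaking scale $v_R$ and the right-handed neutrino masses lie well above the superpartner scale $\mt$. The superpotential does not couple bidoublets to triplets, so all four higgsino doublets can remain at $\mt$ \cite{BabuM}. The light electroweak gauginos are the wino, with coupling $g=g_L$ and mass $M_{\tilde W}=M_{2L}$, and the bino, with
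\begin{align}
\frac1{g'^2}=\frac1{g_R^2}+\frac1{g_{BL}^2},\qquad
\frac{M_{\tilde B}}{g'^2}=\frac{M_{2R}}{g_R^2}+\frac{M_1}{g_{BL}^2}.
\end{align}
The left and right slepton mass matrices are taken to be diagonal. Their entries $m_{Lj}^2$ and $m_{Ri}^2$ include the $D$-terms and need not be universal.

\section{LFV in the LRSSM}

We work at one loop, to first order in $Y^a$ or $T^a$ and in the electroweak VEVs. Terms that vanish as $v_R$ and $M_N$ become large are dropped. No expansion is made in $\cM$, in $\tan\beta$, or in ratios of superpartner masses.

\subsection{Rare decay $l_j^-\to l_i^-\gamma$}

The on-shell amplitude is
\begin{align}
T=e\,\epsilon^\mu\,\bar u_i\,m_{l_j}\,i\sigma_{\mu\nu}q^\nu(A_2^LP_L+A_2^RP_R)u_j,\qquad
A_2^L=\frac{C_{ij}}{16\pi^2m_{l_j}},\quad A_2^R=\frac{C_{ji}^*}{16\pi^2m_{l_j}},
\end{align}
and the width is $e^2m_{l_j}^5(|A_2^L|^2+|A_2^R|^2)/16\pi$ \cite{Hisano}. With $B_{ji}=\Br(l_j\to l_i\nu\bar\nu)$,
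\begin{align}
\Br(l_j^-\to l_i^-\gamma)=\frac{3\alpha B_{ji}}{16\pi G_F^2m_{l_j}^2}\left(|C_{ij}|^2+|C_{ji}|^2\right).
\label{Brg}
\end{align}

The dipole flips chirality, so each diagram contains one factor of $Y^a$ or $T^a$. If this factor is a lepton mass insertion, it is the diagonal matrix $m_l$. If it is the vertex of a Higgs scalar, the scalar line must end on a gauge boson and a VEV. This selects the doublet aligned with the VEVs and again gives $m_l$. Diagrams proportional to $m_l$ violate flavor only through off-diagonal $Y_{L3,4}$. These triplet loops are independent of $m_D$ and would simply add to our result. In this subsection we take $Y_{L3,4}$ diagonal.

Two kinds of diagram remain: a bino loop with the insertion (\ref{mRL}), and loops with one higgsino vertex and one gaugino vertex. We calculate them in Appendix~\ref{loops}. Their sum is
\begin{align}
C_{ij}=Y^a_{ij}w_a-g'^2M_{\tilde B}^*\,I\,T^a_{ij}d_a,\qquad
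\bw=\cF(\cH)\,\bF-\cG(\cH)\,\bd ,
\label{C}
\end{align}
where $\cF$, $\cG$ and $I$ are the one-dimensional integrals in Eq.~(\ref{FGI}). They depend on flavor only through $m_{Ri}$ and $m_{Lj}$.

With one pair of Higgs doublets, the first term of Eq.~(\ref{C}) would be proportional to $m_l$. With two pairs we expand
\begin{align}
\bw=\frac{\bw\wedge\bu}{\bd\wedge\bu}\,\bd+\frac{\bd\wedge\bw}{\bd\wedge\bu}\,\bu .
\end{align}
By $SU(2)_R$ the same matrices $Y^a$ give both $m_l$ and $m_D$. Equation~(\ref{masses}) therefore yields, for $i\ne j$,
\begin{align}
\boxed{\;C_{ij}=\cK_{ij}\,(m_D)_{ij}-g'^2M_{\tilde B}^*\,I\,T^a_{ij}d_a,\qquad
\cK=\frac{\bd\wedge[\cF(\cH)\bF-\cG(\cH)\bd]}{\bd\wedge\bu}\;}
\label{main}
\end{align}
with no sum on $i,j$. In the vacuum of Ref.~\cite{Huang},
\begin{align}
\cK=[\cF(\cH)\cM^*]_{22}-\cot\beta\,[\cG(\cH)]_{21}.
\label{Kvac}
\end{align}
The second term of Eq.~(\ref{main}) is the heavy-$W_R$ limit of the trilinear effect studied numerically there. The first term is the new contribution. It contains no charged-lepton mass and no inverse power of $v_R$, $M_N$ or a Higgs boson mass.

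The cases in which it is absent can be identified completely. \emph{The coefficient $\cK$ vanishes for all gaugino and slepton masses if and only if $\cH$ is proportional to the unit matrix and $\bF$ is parallel to $\bd$. For $v_1'=v_2'=0$ this means $\mu_4=\mu_5=0$.}

The two conditions are sufficient because they make $\bw$ parallel to $\bd$. For the converse, let $m_L\to\infty$. Only the right-slepton term of Eq.~(\ref{FGI}) survives. For this term $\cF(h)$ has no zero and $\cG(h)$ is strictly monotonic. Moreover $\cF$ is odd in $M_{\tilde B}$ and $\cG$ is even, so we must have separately
\begin{align}
\bd\wedge\cG(\cH)\bd=0,\qquad \bd\wedge\cF(\cH)\bF=0 .
\end{align}
By monotonicity, the first equation makes $\bd$ an eigenvector of $\cH$, say with eigenvalue $h$. Since $\cF(\cH)$ is invertible, the second then gives $\bF\parallel\bd$. The symmetry of $\cM$ implies
\begin{align}
\cH\,\cM^*\bd^*=\cM^*(\cH\bd)^*=h\,\cM^*\bd^*.
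\end{align}
If $h$ were nondegenerate, we would have $\cM^*\bd^*\parallel\bd\parallel\cM^*\bu^*$, which contradicts $\bd\wedge\bu\neq0$. Hence $\cH=h\mathbf 1$. For $v_1'=v_2'=0$, the condition $\bF\parallel\bd$ gives $\mu_5=0$. Invertibility then requires $\mu\ne0$, and $\cH_{12}=2\mu_4^*\mu=0$ gives $\mu_4=0$. This proves the statement.

The exceptional case is not protected by a symmetry, because both bidoublets couple to quarks. Their anomalous dimension has the off-diagonal entry $3\,\mathrm{Tr}(Y_{Q1}Y_{Q2}^\dagger)/16\pi^2$ \cite{Iguro}. This generates diagonal entries of $\cM$ at a rate of about $6y_ty_b\mu/16\pi^2$ per unit of $\ln Q$, which is $3\times10^{-3}\mu$ for $\tan\beta=8$.

\subsection{Rare decay $l_j^-\to l_i^-l_i^-l_i^+$}

This decay receives the dipole contribution and contact terms. Let $g_{XY}$ be the coefficient of $-(4G_F/\sqrt2)(\bar l_i\gamma^\mu P_Xl_j)(\bar l_i\gamma_\mu P_Yl_i)$, and let $g_{S,X}$ be those of the two scalar operators. For $m_{l_i}\ll m_{l_j}$ the general rate is \cite{OOS}
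\begin{align}
\frac{\Br(l_j\to3l_i)}{B_{ji}}={}&\frac{|g_{S,R}|^2}{8}+2|g_{RR}|^2+|g_{RL}|^2
+32\left(\ln\frac{m_{l_j}^2}{m_{l_i}^2}-\frac{11}4\right)|a_R|^2\nonumber\\
&+8\,\mathrm{Re}\left[a_R(2g_{RR}+g_{RL})^*\right]+(L\leftrightarrow R),
\end{align}
where $|a_{R,L}|=e^2|A_2^{L,R}|/(4\sqrt2G_F)$. Completing the squares $2|g_{RR}+4a_R|^2$ and $|g_{RL}+4a_R|^2$ subtracts $48|a_R|^2$. For arbitrary contact terms we thus have
\begin{align}
\Br(l_j\to3l_i)\ge\frac{\alpha}{3\pi}\left(\ln\frac{m_{l_j}^2}{m_{l_i}^2}-\frac{17}4\right)\Br(l_j\to l_i\gamma).
\label{3l}
\end{align}
For the muon the coefficient exceeds $4.9\times10^{-3}$. A lower bound on the radiative decay therefore survives any interference with $Z$ or $Z'$ penguins, boxes, or doubly charged Higgs exchange.

For diagonal soft terms and diagonal $Y_{L3,4}$, contact terms linear in $m_D$ need a second lepton Yukawa coupling. The dipole then dominates, and $\Br(\mu\to3e)\simeq6.1\times10^{-3}\,\Br(\mu\to e\gamma)$.

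\subsection{Lower bounds from the neutrino masses}

We now relate $(m_D)_{e\mu}$ to the light neutrino masses. Let $m=-m_\nu$, and suppose $(M_N)_{e\tau}=(M_N)_{\mu\tau}=0$ and $(M_N)_{\tau\tau}=M_\tau$. Denote the $e\mu$ block of $M_N$ by $M$, label $e,\mu$ by $1,2$, and define
\begin{align}
\hat m_D=\begin{pmatrix}a&p\\q&b\end{pmatrix},\qquad
z_i=\frac{(m_D)_{\tau i}}{\sqrt{M_\tau}},\qquad
\hat m_{ij}=m_{ij}-z_iz_j ,
\end{align}
where $\hat m_D$ is the $e\mu$ block of $m_D$. The seesaw relation reads $\hat m=\hat m_D^TM^{-1}\hat m_D$. Choose $s_M$ with $s_M^2=\det M$ and put $s_m=(ab-pq)/s_M$, so that $s_m^2=\det\hat m$. Then the following sum rule holds for any $m_D$:
\begin{align}
(\hat m_{12}s_M+M_{12}s_m)^2=M_{22}\hat m_{11}\,p^2+M_{11}\hat m_{22}\,q^2+2(s_ms_M-\hat m_{12}M_{12})\,pq .
\label{sum}
\end{align}
To prove it, write out the seesaw relation,
\begin{align}
s_M^2\hat m_{11}&=M_{22}a^2-2M_{12}aq+M_{11}q^2,\nonumber\\
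s_M^2\hat m_{22}&=M_{22}p^2-2M_{12}pb+M_{11}b^2,\nonumber\\
s_M^2\hat m_{12}&=M_{22}ap-M_{12}(ab+pq)+M_{11}bq .
\end{align}
On substitution, both sides of Eq.~(\ref{sum}) become $(M_{22}ap+M_{11}bq-2M_{12}pq)^2/s_M^2$.

The sum rule connects the two decays. The Dirac dipole is proportional to $p$ and $q$, while doubly charged Higgs exchange in $\mu\to3e$ is proportional to $M_{11}^*M_{12}$. Setting $p=q=0$ requires $M_{12}^2\hat m_{11}\hat m_{22}=\hat m_{12}^2M_{11}M_{22}$. If no entry of $\hat m$ vanishes, removing the Dirac dipole therefore switches on the tree-level decay.

From now on let $M_N=\mathrm{diag}(M_e,M_\mu,M_\tau)$, with phases absorbed into the $\nu_i^c$, and let $M_{\min}=\min(M_e,M_\mu)$. Since $|p|=|q|$ by Eq.~(\ref{LR}), the triangle inequality applied to Eq.~(\ref{sum}) gives
\begin{align}
|p|^2\ge\frac{|\hat m_{12}|^2}{|\hat m_{11}|/M_e+|\hat m_{22}|/M_\mu+2\sqrt{|\det\hat m|/(M_eM_\mu)}}\ge m_*(\hat m)\,M_{\min},
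\label{pbound}
\end{align}
where
\begin{align}
m_*(m)=\frac{|m_{12}|^2}{|m_{11}|+|m_{22}|+2\,|m_{11}m_{22}-m_{12}^2|^{1/2}} .
\label{mstar}
\end{align}
The first inequality in Eq.~(\ref{pbound}) is sharp. It is an equality whenever $\hat m_D$ is real, symmetric and positive definite.

The matrix $\hat m$ still depends on the unknown $z_i$. Left-right symmetry controls these when the third right-handed neutrino is the heaviest. Define $r^2=M_\tau/\max(M_e,M_\mu)$ and assume $m_{11}m_{22}\ne m_{12}^2$. In Appendix~\ref{third} we prove that either $|p|^2>m_*(m)M_{\min}$ already holds, or $z_i=O(1/r)$. The proof allows arbitrary cancellations in the seesaw formula. For diagonal $T^ad_a$ and diagonal $Y_{L3,4}$, Eqs.~(\ref{Brg}), (\ref{main}) and (\ref{pbound}) then give
\begin{align}
\boxed{\;\Br(\mu\to e\gamma)\ge\frac{3\alpha\left(|\cK_{e\mu}|^2+|\cK_{\mu e}|^2\right)}{16\pi G_F^2m_\mu^2}\left[m_*(m_\nu)-O(r^{-2})\right]M_{\min}\;}
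\label{floor}
\end{align}
The constant in the error term depends only on $m_\nu$. Equation~(\ref{3l}) transfers the bound to $\mu\to3e$.

\section{Numerical analyses}

All numbers below follow by direct substitution into the closed formulas. We use $\alpha=1/137$, $g^2=0.41$ and $g'^2=0.13$, and do not include logarithmic corrections from running. We take $v_1'=v_2'=0$ and
\begin{align}
m_L=m_R=M_{\tilde B}=M_{\tilde W}=\mt,\qquad
\mu=\mt\cos\theta,\qquad 2\mu_5=-2\mu_4=\mt\sin\theta .
\end{align}
Then $\cH=\mt^2\mathbf 1$, and $\theta$ is the angle between $\bF$ and $\bd$. Equations~(\ref{main}), (\ref{Kvac}) and (\ref{deg}) give
\begin{align}
C_{ij}=\frac{5g^2+g'^2}{24\,\mt^2}\sin\theta\,(m_D)_{ij}-\frac{g'^2v_1}{12\sqrt2\,\mt^3}(T_{L1})_{ij}.
\label{bench}
\end{align}
For $\tan\beta=8$ and $\mt=1.5$ TeV, an entry $|(m_D)_{e\mu}\sin\theta|=1$ MeV has the same effect as $|(T_{L1})_{e\mu}|\simeq0.6$ GeV. This lies in the range used in Ref.~\cite{Huang}. For diagonal $T_{L1}$ we find
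\begin{align}
\Br(\mu\to e\gamma)=4.7\times10^{-12}\,\sin^2\theta\left(\frac{\rm TeV}{\mt}\right)^4\left|\frac{(m_D)_{e\mu}}{\rm MeV}\right|^2 .
\label{num}
\end{align}
The limits of TABLE~\ref{limits} bound $|(m_D)_{ij}\sin\theta|\,({\rm TeV}/\mt)^2$ by $0.18$ MeV for $e\mu$, $3.3$ GeV for $e\tau$, and $3.8$ GeV for $\mu\tau$.

For comparison, the amplitude in Eq.~(10) of Ref.~\cite{CFKP}, with equal masses and no trilinear term, corresponds to
\begin{align}
|C_{e\mu}|\simeq\frac{m_\tau\tan\beta}{12\,\mt^2}\,\frac{|(m_D)_{e\tau}(m_D)_{\tau\mu}|}{u_2^2}.
\end{align}
If the entries of $m_D$ are all about 1 MeV and $\tan\beta=8$, the first term of Eq.~(\ref{bench}) is larger by about $2\times10^6\sin\theta$. The MSSM seesaw amplitude is also quadratic in $m_D$, and carries $m_\mu$ in place of $m_\tau$. It is dominated by one chirality, whereas here $|A_2^L|=|A_2^R|$. Polarized muon decay could therefore distinguish the two.

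To evaluate Eq.~(\ref{floor}), take normal ordering with $m_1=0$, $m_2=8.65$ meV and $m_3=50.1$ meV. We use $\sin^2\theta_{12}=0.308$, $\sin^2\theta_{23}=0.47$ and $\sin^2\theta_{13}=0.022$, rounded central values from Ref.~\cite{NuFit}. For every Dirac phase, the mixing matrix satisfies
\begin{align}
|U_{\mu1}|\le0.4887,\qquad |U_{\mu2}|\le0.6621,\qquad 0.2906\le|U_{\tau1}|\le0.4704 .
\label{U}
\end{align}
We apply the triangle inequality to $m_{ij}$ and use $|m_{11}m_{22}-m_{12}^2|=m_2m_3|U_{\tau1}|^2$. For all Dirac and Majorana phases, in units of meV,
\begin{align}
1.89\le|m_{12}|\le8.19,\quad |m_{11}|\le3.71,\quad |m_{22}|\le26.9,\quad
0<|m_{11}m_{22}-m_{12}^2|\le95.9 .
\label{ranges}
\end{align}
Hence $m_*(m_\nu)\ge0.071$ meV. With the finite-$r$ corrections bounded as in Appendix~\ref{third},
\begin{align}
\frac{|(m_D)_{e\mu}|^2}{M_{\min}}\ge
\begin{cases}0.015\ \text{meV},& r^2\ge10^2,\\ 0.065\ \text{meV},& r^2\ge10^3.\end{cases}
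\label{finite}
\end{align}
For $r^2\ge10^3$, Eqs.~(\ref{num}) and (\ref{3l}) now give
\begin{align}
\Br(\mu\to e\gamma)\ge3.0\times10^{-13}\,\eta,\quad
\Br(\mu\to3e)\ge1.4\times10^{-15}\,\eta,\quad
\eta=\frac{M_{\min}\sin^2\theta}{10^6\ \rm GeV}\left(\frac{\rm TeV}{\mt}\right)^4.
\end{align}
The resulting upper limits on the seesaw scale are shown in TABLE~\ref{results}. Its first three rows use the slepton masses of Ref.~\cite{Huang}.

\begin{table}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}cccc@{}}
\hline
$\mt$ (TeV) & $|(m_D)_{e\mu}\sin\theta|$ (MeV) & $M_{\min}\sin^2\theta$ (GeV) & $M_{\min}\sin^2\theta$ (GeV)\\
 & MEG II & MEG II & if $\Br(\mu\to3e)<10^{-16}$\\
\hline
1.5 & 0.40 & $2.5\times10^6$ & $3.6\times10^5$\\
2.5 & 1.1 & $2.0\times10^7$ & $2.8\times10^6$\\
3.5 & 2.2 & $7.5\times10^7$ & $1.1\times10^7$\\
10 & 18 & $5.0\times10^9$ & $7.1\times10^8$\\
\hline
\end{tabular*}
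\caption{Upper limits for diagonal soft terms and triplet couplings. The last two columns assume normal ordering with $m_1=0$ and $r^2\ge10^3$, and hold for all neutrino CP phases.}
\label{results}
\end{table}

Three qualifications apply. First, the bound (\ref{floor}) is empty if $\cK$ or $(m_\nu)_{e\mu}$ vanishes, and the latter is possible for other light spectra. It can also be evaded by tuning $T^ad_a$ against $m_D$, or by $z_1z_2=m_{12}$ when $r$ is of order one. Equations~(\ref{main}) and (\ref{sum}) remain valid in all these cases.

Second, we used the tree-level seesaw formula. For $\mu_{4,5}\ne0$, loops with $Y_{L1}$ add flavor-diagonal terms to $m_D$ and $m_\nu$. Those in $m_D$ do not affect the argument, which leaves its diagonal entries free. At large $r$, those in $m_\nu$ change only the denominator of Eq.~(\ref{mstar}). A dimensional estimate of the higgsino--sneutrino loop is $\delta m_{ii}\sim g^2(m_{l_i}\tan\beta)^2\mt^2/(16\pi^2M_i^3)$. This is negligible at the masses in TABLE~\ref{results}, but must be included for $M_\mu\lesssim10^5$ GeV.

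Third, kaon mixing requires very heavy flavor-changing scalars \cite{Iguro}. Their masses do not enter $\cK$. However, the $D$-term that lifts them also contributes to the slepton masses, so TeV sleptons require a cancellation against the soft masses. We have treated the physical slepton masses as free inputs.

\section{Summary}

We have calculated the part of the $l_j^-\to l_i^-\gamma$ and $l_j^-\to l_i^-l_i^-l_i^+$ amplitudes in the LRSSM that is linear in the neutrino Dirac mass matrix and survives for a heavy $W_R$. Equation~(\ref{main}) gives it for arbitrary bidoublet VEVs and higgsino masses. It is identically absent only if the two higgsino pairs are degenerate and aligned with the vacuum.

Otherwise, flavor-conserving soft terms and diagonal triplet couplings do not remove LFV. For a hierarchically heavy third right-handed neutrino, the sum rule (\ref{sum}) leads to the lower bound (\ref{floor}), which grows linearly with the seesaw scale. With TeV superpartners and misalignment of order one, MEG II already probes Dirac masses below an MeV. For the spectrum of Part IV it limits the lightest right-handed neutrino mass to the range shown in TABLE~\ref{results}, and a null result for $\mu\to3e$ at $10^{-16}$ would lower these limits by a factor of seven.

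\appendix

\section{The dipole coefficients}\label{loops}

Write $D(y,s)=xy+(1-x)s$, and consider the two-component interaction
\begin{align}
\mathcal L=-\kappa_1\,e_i^c\chi\phi-\kappa_2\,e_j\chi'\phi^*-m_F\chi\chi'+\text{h.c.}
\end{align}
In the normalization $\Delta a_i=m_{l_i}\mathrm{Re}\,C_{ii}/8\pi^2$, the standard result for an internal chirality flip is \cite{Leveille}
\begin{align}
C_{ij}=\kappa_1\kappa_2\,m_F^*\int_0^1\frac{\omega(x)\,dx}{D(|m_F|^2,m_\phi^2)} .
\label{master}
\end{align}
Here $\omega=x^2$ if the fermion carries the lepton's charge, and $\omega=-x(1-x)$ if the scalar does. This expression is linear in the chirality-flipping propagator $\Pi=m_F^*/(k^2-|m_F|^2)$. When fermions mix, we therefore replace each pole $1/(k^2-y)$ of $\Pi$ by $1/D(y,m_\phi^2)$.

The vertices follow from Eq.~(\ref{W}) and the gauge interactions:
\begin{align}
\mathcal L\supset{}&-Y^a_{ij}\left(e_i^c\tilde H_d^{a0}\tilde e_j-e_i^c\tilde H_d^{a-}\tilde\nu_j+\tilde e_i^c\tilde H_d^{a0}e_j\right)-g\,\tilde\nu_j^*\tilde W^+e_j\nonumber\\
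&+\frac1{\sqrt2}\,\tilde e_j^*(g\tilde W^0+g'\tilde B)e_j-\sqrt2g'\,\tilde e_i^{c*}\tilde Be_i^c+\text{h.c.}
\end{align}
The gaugino--higgsino mixing is
\begin{align}
\mathcal L\supset-g\left(d_a^*\tilde W^+\tilde H_d^{a-}+u_a^*\tilde W^-\tilde H_u^{a+}\right)
-\frac{g\tilde W^0-g'\tilde B}{\sqrt2}\left(d_a^*\tilde H_d^{a0}-u_a^*\tilde H_u^{a0}\right)+\text{h.c.}
\end{align}
For a fermion mass matrix $\mathsf M$ we have $\Pi=\mathsf M^\dagger(k^2-\mathsf M\mathsf M^\dagger)^{-1}$. Its first-order variation is
\begin{align}
\delta\Pi=\Pi\,\delta\mathsf M\,\Pi+k^2(k^2-\mathsf M^\dagger\mathsf M)^{-1}\delta\mathsf M^\dagger(k^2-\mathsf M\mathsf M^\dagger)^{-1}.
\end{align}
Using $\cM^T=\cM$, the element between $\tilde H_d^a$ and a gaugino of mass $M_\lambda$ is
\begin{align}
\delta\Pi_a=\frac{\kappa_3}{k^2-|M_\lambda|^2}\left[(k^2-\cH)^{-1}(M_\lambda^*\bF+k^2\bd)\right]_a ,
\end{align}
with $\kappa_3$ listed in TABLE~\ref{diagrams}. By partial fractions, the replacement rule gives
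\begin{align}
\frac{\{1,\;k^2\}}{(k^2-y)(k^2-h)}\ \to\ \frac{\{-x,\;(1-x)m_\phi^2\}}{D(y,m_\phi^2)\,D(h,m_\phi^2)} .
\end{align}
Each loop in TABLE~\ref{diagrams} therefore contributes
\begin{align}
Y^a_{ij}\int_0^1dx\,\frac{\rho(x)}{D(|M_\lambda|^2,m_\phi^2)}
\left[D(\cH,m_\phi^2)^{-1}\left(xM_\lambda^*\bF-(1-x)m_\phi^2\,\bd\right)\right]_a ,
\end{align}
where $Y^a_{ij}\,\rho=-\kappa_1\kappa_2\kappa_3\,\omega$.

\begin{table}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lcccc@{}}
\hline
Gaugino, scalar & $\kappa_1$ & $\kappa_2$ & $\kappa_3$ & $\rho(x)$\\
\hline
$\tilde W^\pm,\ \tilde\nu_j$ & $-Y^a_{ij}$ & $g$ & $g$ & $g^2x^2$\\
$\tilde W^0,\ \tilde e_j$ & $Y^a_{ij}$ & $-g/\sqrt2$ & $g/\sqrt2$ & $-\frac12g^2x(1-x)$\\
$\tilde B,\ \tilde e_j$ & $Y^a_{ij}$ & $-g'/\sqrt2$ & $-g'/\sqrt2$ & $\frac12g'^2x(1-x)$\\
$\tilde B,\ \tilde e_i^c$ & $\sqrt2g'$ & $Y^a_{ij}$ & $-g'/\sqrt2$ & $-g'^2x(1-x)$\\
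\hline
\end{tabular*}
\caption{The four gaugino--higgsino loops.}
\label{diagrams}
\end{table}

The pure bino loop has $\kappa_1\kappa_2=-g'^2$ and scalar propagator $m_{RL}^2/[(k^2-m_L^2)(k^2-m_R^2)]$. The same rule applied to the scalar poles replaces this propagator by $-(1-x)m_{RL}^2/[D(|M_{\tilde B}|^2,m_L^2)D(|M_{\tilde B}|^2,m_R^2)]$. The loop thus contributes $-g'^2M_{\tilde B}^*I\,(m_{RL}^2)_{ij}$. Adding the five loops gives Eq.~(\ref{C}), with
\begin{align}
I&=\int_0^1\frac{x(1-x)^2\,dx}{D(|M_{\tilde B}|^2,m_{Lj}^2)\,D(|M_{\tilde B}|^2,m_{Ri}^2)},\nonumber\\
\cF(h)&=g'^2M_{\tilde B}^*I+\sum M_\lambda^*\int_0^1\frac{x\,\rho(x)\,dx}{D(|M_\lambda|^2,m_\phi^2)\,D(h,m_\phi^2)},\nonumber\\
\cG(h)&=\sum m_\phi^2\int_0^1\frac{(1-x)\,\rho(x)\,dx}{D(|M_\lambda|^2,m_\phi^2)\,D(h,m_\phi^2)} .
\label{FGI}
\end{align}
The sums run over the rows of TABLE~\ref{diagrams}, with $m_\phi=m_{Lj}$ in the first three and $m_\phi=m_{Ri}$ in the last. When all masses equal $\mt$,
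\begin{align}
I=\frac1{12\,\mt^4},\qquad \cF=\frac{5g^2+g'^2}{24\,\mt^3},\qquad \cG=\frac{g^2-g'^2}{24\,\mt^2}.
\label{deg}
\end{align}
As a check, for a single pair of doublets the $\cF$ term gives $\Delta a_\mu=m_\mu^2\tan\beta\,(5g^2+g'^2)/(192\pi^2\mt^2)$, which is the known MSSM result \cite{Moroi}.

\section{The contribution of the third right-handed neutrino}\label{third}

Let $X=M_N^{-1/2}m_D$, so that $X^TX=m$ and $z_i=X_{3i}$. Its columns satisfy $c_i\cdot c_j=m_{ij}$, where the product is bilinear. Since $(c_1\times c_2)^2=m_{11}m_{22}-m_{12}^2\equiv\Delta\ne0$, we can expand
\begin{align}
c_3=\alpha_1c_1+\alpha_2c_2+\gamma\,c_1\times c_2 .
\label{c3}
\end{align}
The coefficients are fixed by $m$:
\begin{align}
\alpha_1=\frac{m_{22}m_{13}-m_{12}m_{23}}{\Delta},\qquad
\alpha_2=\frac{m_{11}m_{23}-m_{12}m_{13}}{\Delta},\qquad
\gamma^2=\frac{\det m}{\Delta^2}.
\end{align}

Suppose $|p|^2\le\epsilon^2M_{\min}$, so that $|X_{12}|,|X_{21}|\le\epsilon$. Put $b_i=\sqrt{|m_{ii}|+\epsilon^2}$ and $\zeta=|z_1|+|z_2|$. The $11$, $22$ and $12$ entries of $X^TX=m$ give
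\begin{align}
|X_{ii}|\le b_i+|z_i|,\qquad |z_1z_2|\le|m_{12}|+\epsilon(b_1+b_2+\zeta).
\label{zz}
\end{align}
Equation~(\ref{LR}) gives $|X_{i3}|\ge r|z_i|$. The first component of Eq.~(\ref{c3}) is $X_{13}=\alpha_1X_{11}+\alpha_2X_{12}+\gamma(X_{21}z_2-X_{22}z_1)$. Hence
\begin{align}
r|z_1|\le|\alpha_1|(b_1+|z_1|)+|\alpha_2|\epsilon+|\gamma|\left(\epsilon|z_2|+b_2|z_1|+|z_1z_2|\right).
\label{z1}
\end{align}
The second component gives the same inequality with $1\leftrightarrow2$.

We add the two inequalities and bound the quadratic term by Eq.~(\ref{zz}). The result is $r\zeta\le K_1+K_2\zeta$, where $K_1$ and $K_2$ depend only on $m$ and $\epsilon$. Thus $\zeta\le K_1/(r-K_2)$ for $r>K_2$, and $\hat m_{ij}=m_{ij}+O(r^{-2})$. Choosing $\epsilon^2=m_*(m)$ proves the alternative used for Eq.~(\ref{floor}).

For the spectrum of Part IV the constants are explicit. Here $\gamma=0$, and $(\alpha_1,\alpha_2,-1)$ is the null vector of $m$. Equation~(\ref{U}) gives $|\alpha_1|=|U_{e1}/U_{\tau1}|\le2.84$ and $|\alpha_2|=|U_{\mu1}/U_{\tau1}|\le1.69$. We measure $m$ in meV and take $\epsilon^2=0.071$. If $|p|^2>\epsilon^2M_{\min}$, Eq.~(\ref{finite}) already holds. Otherwise Eqs.~(\ref{ranges}) and (\ref{z1}) give
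\begin{align}
|z_1|\le\frac{5.98}{r-2.84},\qquad |z_2|\le\frac{9.54}{r-1.69}.
\end{align}
We insert these into $\hat m_{ij}=m_{ij}-z_iz_j$ and $\det\hat m=\Delta-m_{11}z_2^2-m_{22}z_1^2+2m_{12}z_1z_2$. This yields
\begin{align}
r^2\ge10^2:&\qquad m_*(\hat m)\ge\frac{0.92^2}{4.41+28.3+2\sqrt{136}}>0.015,\nonumber\\
r^2\ge10^3:&\qquad m_*(\hat m)\ge\frac{1.82^2}{3.76+27.1+2\sqrt{98.6}}>0.065 .
\end{align}
Together with Eq.~(\ref{pbound}), this proves Eq.~(\ref{finite}).

\end{document}
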